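\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Massive SLE$_4$ for masses that blow up along the boundary,\\ and the massive GFF on the hyperbolic plane}
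\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Papon proved that the massive GFF determines a level line, distributed as massive SLE$_4$, when the mass is conformally equivalent to a bounded continuous mass on a bounded domain. We extend this theorem to masses that grow like the inverse distance to the boundary. We allow every continuous mass that is at most $c<1$ times the hyperbolic density, and every continuous mass, however large, that is periodic under a cocompact group. The squared mass may also be perturbed by an integrable function. In particular, the theorem holds on the hyperbolic plane for every constant mass. There the level line touches the boundary, so it cannot be obtained by reweighting SLE$_4$. It is nevertheless simple, reversible and determined by the field, and it is the limit of massive SLE$_4$ along every exhaustion of the domain.
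\end{abstract}

\section{Introduction}

\subsection{Main results}

Set $\lambda=\sqrt{\pi/8}$. A Gaussian free field (GFF) with boundary values $\lambda$ and $-\lambda$ on two complementary arcs has a level line. This line is an SLE$_4$ curve and a function of the field \cite{SS13,Dub}. A massive analogue was proposed in \cite{MS,BBC}, and the corresponding coupling was constructed in \cite{PapHE}. In \cite[Theorem 1.1]{Pap}, Papon obtained it by weighting the massless coupling by $\exp(-\frac12\int m^2{:}\Phi^2{:})$, where $\Phi$ is the field. It follows that the massive GFF also determines its level line.

In that theorem, the mass $m$ is the conformal image of a bounded continuous mass on a bounded domain. Papon notes that this is probably not optimal, and discusses weaker conditions in \cite[Section 2.5.4]{Pap}. These still include $\int m^2<\infty$. They therefore exclude the scale-invariant growth rate $m\asymp1/\dist(\cdot,\partial D)$, which is that of a constant mass on the hyperbolic plane. This paper reaches that rate.

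Let $D\subsetneq\mathbb C$ be simply connected, with two prime ends $a,b$. Let $\partial D^+$ and $\partial D^-$ be the clockwise and counterclockwise arcs from $a$ to $b$. Statements about curves in $\overline D$ are understood after mapping $D$ to the unit disc $\DD$, and curves are parametrized by half-plane capacity. We write $\varrho_D$ for the hyperbolic density, so that $\varrho_\HH(z)=1/\operatorname{Im}z$.

A \emph{mass} is a continuous function $m:D\to\RR_+$. The massive harmonic function with bounded boundary values $F$ in an open set $O\subset D$ is
\begin{equation}\label{eq:FK}
z\mapsto \EE_z\Big[F(B_T)\exp\Big(-\int_0^Tm^2(B_s)\,ds\Big)\Big],
\end{equation}
where $B$ is Brownian motion with generator $\Delta$, $T$ is its exit time from $O$, and $e^{-\infty}=0$. The massive GFF in $O$ with boundary values $F$ has this mean, and its covariance is the Dirichlet Green function $G_O$ of $-\Delta+m^2$.

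We call $m$ \emph{admissible} if $m^2-m_0^2\in L^1(D)$ for a mass $m_0$ of one of the following two types:
\begin{itemize}\setlength{\itemsep}{0em}
\item[(A)] $m_0\le c\,\varrho_D$ for some $c<1$;
\item[(B)] $m_0\not\equiv0$, and $m_0/\varrho_D$ is invariant under a discrete cocompact group of conformal automorphisms of $D$.
\end{itemize}
Every mass in $L^2(D)$ is admissible. By Koebe's theorem, so is every mass with $m\le c/\dist(\cdot,\partial D)$ outside a compact set, where $c<1/2$. So is $c\,\varrho_D$ for \emph{every} $c>0$.

Say that $(\Omega_n,a_n,b_n)\to(\Omega,a,b)$ if some conformal maps $\varphi_n,\varphi$ from $(\DD,-i,i)$ onto these marked domains satisfy $\varphi_n\to\varphi$ locally uniformly. Couplings of a field and a curve are said to converge if their pullbacks by these maps converge in law in $H^{-2}(\DD)\times C([0,\infty],\overline\DD)$. Papon's theorem applies in every simply connected $\Omega\Subset D$.

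\begin{theorem}\label{thm:main}
Let $m$ be an admissible mass on $D$. Let $\Omega\subset D$ be simply connected, possibly $D$ itself, with two prime ends $a,b$. There is a coupling of a field $\Phi$ and a simple curve $\gamma$ in $\overline\Omega$ from $a$ to $b$ with the following properties.
\begin{enumerate}\setlength{\itemsep}{0em}
\item For every sequence $(\Omega_n,a_n,b_n)\to(\Omega,a,b)$ with $\Omega_n\Subset D$, the couplings of \cite{Pap} in $\Omega_n$ converge to $(\Phi,\gamma)$.
\item $\Phi$ is a massive GFF in $\Omega$ with mass $m$ and boundary values $\pm\lambda$ on $\partial\Omega^\pm$.
\item Let $\tau\le\infty$ be a stopping time of $\gamma$. Given $\gamma[0,\tau]$, the field $\Phi$ is a massive GFF in $\Omega\setminus\gamma[0,\tau]$. Its boundary values are $\lambda$ on $\partial\Omega^+$ and the left side of the curve, and $-\lambda$ on $\partial\Omega^-$ and the right side.
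\item $\gamma$ is a measurable function of $\Phi$. Its time reversal is the curve from $b$ to $a$ associated with $-\Phi$.
\item If $\tau<\infty$, then given $\gamma[0,\tau]$, the rest of $\gamma$ has the law given by this theorem in the remaining domain.
\end{enumerate}
\end{theorem}

We continue to call $\gamma$ massive SLE$_4$. By the first item, its law $P^m$ is conformally covariant.

\begin{corollary}\label{cor}
Take $\Omega=D$.
\begin{enumerate}\setlength{\itemsep}{0em}
\item If $m,m'$ are admissible and $\delta=\|m^2-m'^2\|_{L^1}<\infty$, then $P^{m'}(E)\le4P^m(E)^{\exp(-\lambda^2\delta)}$ for every event $E$. In particular, $P^m$ is equivalent to SLE$_4$ whenever $m\in L^2(D)$. For the masses of \cite{Pap}, the coupling is the one constructed there.
\item If $m_0$ is of type (B), then $\gamma$ almost surely touches both $\partial D^+$ and $\partial D^-$ away from $a$ and $b$. Hence $P^m$ is singular with respect to SLE$_4$.
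\end{enumerate}
\end{corollary}

For each $c>0$, the mass $c\,\varrho_D$ thus gives a conformally invariant, reversible, simple curve that touches the boundary. This does not conflict with Schramm's characterization of SLE, since the mass in the slit domain is still $c\,\varrho_D$.

Theorem \ref{thm:main} is the combination of two results. The first assumes nothing about the size of $m$.

\begin{definition}\label{def:cross}
A mass on $D$ has the \emph{crossing property} if there are $r_0,p_0\in(0,1)$ such that the following holds. For every simply connected $\Omega\Subset D$, every conformal map $f$ from $\HH$ onto $\Omega$ and every real $x\ne0$, massive SLE$_4$ in $\Omega$ from $f(0)$ to $f(\infty)$ avoids $f(\{|z-x|<r_0|x|\})$ with probability at least $p_0$.
\end{definition}

\begin{theorem}\label{thm:limit}
The conclusions of Theorem \ref{thm:main} hold for every mass with the crossing property.
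\end{theorem}

\begin{theorem}\label{thm:cross}
Every admissible mass has the crossing property.
\end{theorem}

\subsection{Outline of the proof of Theorem \ref{thm:limit} and Theorem \ref{thm:cross}}

For a mass of type (B), the integral in \eqref{eq:FK} is almost surely infinite when $O=D$. The field then forgets its boundary values. A curve running along $\partial D$ would not change the conditional law of the field at all, so the usual martingale cannot prevent the approximating curves from collapsing onto the boundary.

We prevent this by a percolation argument. Massive SLE$_4$ is the boundary of a cluster in a Poisson collection of Brownian loops and open paths. This description comes from adding a ghost vertex to the massless picture of \cite{WerWu,Lup16,ALS2}. We show that the clusters join the bulk to the boundary with uniformly positive probability. For type (A), an exponential martingale compares the two sides of an interface, in the spirit of the argument of Haslegrave and Panagiotis for planar graphs \cite{HP}. For type (B), we combine the symmetry $\Phi\to-\Phi$ with the mass transport principle, a tool used in the hyperbolic plane by Benjamini and Schramm \cite{BS01}.

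The crossing property gives subsequential limits by \cite{KS}, as in the work of Powell and Wu on general boundary data \cite{PW}. Following the reversal strategy of \cite{SS13,Dub,IG1}, we sample a limit from $a$ and a limit from $b$, independently given the field, and show that they coincide. The new issue is that they might first meet at one of their boundary points. We exclude this by exchanging the roles of the two curves just before such a meeting. This one argument gives convergence, simplicity and measurability.

\subsection{Open problems}

\begin{enumerate}
\item We expect every mass to have the crossing property, so that Theorem \ref{thm:main} would need no growth hypothesis. We have not proved this, even for all $m\le C\varrho_D$ with $C$ large. That case is a continuum analogue of the conjecture in \cite{BS96} that $p_c<1/2$ on nonamenable triangulations of bounded degree. A constant Euclidean mass on $\HH$ is not covered here either.
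\item Our coupling is unique among limits of the couplings of \cite{Pap}. We do not know whether the third item of Theorem \ref{thm:main} alone characterizes it.
\item For $m=c\,\varrho_D$, what is the dimension of $\gamma\cap\partial D$?
\end{enumerate}

\section{Background}

A \emph{killed} Brownian motion is killed at rate $m^2$. We set $\cE(g)=\int|\nabla g|^2+m^2g^2$ and let $\cH(O)$ be the completion of $C_c^\infty(O)$ for $\cE$. This is the Cameron--Martin space of the massive GFF. The pullback of $m$ by a conformal map $\varphi$ is $|\varphi'|\,m\circ\varphi$, and all the objects below are covariant under this rule. The proofs of Lemma \ref{lem:compare}, Lemma \ref{lem:stab} and Proposition \ref{prop:soup} are in Section \ref{sec:app}.

\subsection{Level lines for bounded masses}\label{sec:bounded}

Let $\Omega$ and $m$ be bounded. By \cite[Theorem 1.1]{Pap}, weighting the GFF--SLE$_4$ coupling by $\exp(-\frac12\int m^2{:}\Phi^2{:})$ gives a coupling that satisfies items 2 and 3 of Theorem \ref{thm:main}. By \cite[Remark 3.3]{Pap}, the weight is the corresponding weight in the slit domain times a function of $\gamma[0,t]$, so item 5 holds too. These statements extend to stopping times by approximation from above.

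Almost sure properties of the massless coupling \cite{SS13,IG1,WW} survive the weighting. The curve is simple, meets the boundary only at its endpoints, and satisfies item 4. It is also \emph{local}: if two marked domains agree in a neighbourhood $V$ of $a$, then the two curves, stopped on leaving $V$, are the same measurable function of the field restricted to $V$.

We will also use four boundary arcs with alternating values $\pm\lambda$. The massless field then has two disjoint level lines pairing the four marked points \cite{WW}. The proof in \cite{Pap} applies unchanged to either of them. With two or four arcs, we call the level lines from the marked points the \emph{interfaces}.

\begin{lemma}\label{lem:compare}
Let $m,m'$ be bounded masses on a bounded marked domain, and let $\delta=\|m^2-m'^2\|_{L^1}$. For every event $E$ of curves,
\[
P^{m'}(E)\le4P^m(E)^{\exp(-\lambda^2\delta)}\qquad\text{and}\qquad|P^{m'}(E)-P^m(E)|\le2\lambda^2\delta .
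\]
The same holds if each of $m,m'$ is the pullback of a bounded mass on a bounded domain.
\end{lemma}

\begin{lemma}\label{lem:stab}
Let $m$ be any mass on $D$. Let $O_n\to O$ be simply connected subdomains of $D$ converging in the Carath\'eodory sense. Let $\theta_n,\theta$ be bounded harmonic functions on $O_n,O$ with boundary values in $\{-1,1\}$, such that $\theta_n\to\theta$ locally uniformly. Then the massive harmonic functions with the same boundary values converge locally uniformly in $O$. Moreover, $G_{O_n}\to G_O$ locally uniformly off the diagonal.
\end{lemma}

\subsection{Tightness of curves}

A \emph{Loewner curve} is a continuous curve $\gamma:[0,\infty]\to\overline\DD$ that is parametrized by capacity, has a continuous driving function, and visits its target only at time $\infty$. On no time interval is it constant or contained in $\partial\DD$. Consider an annulus centred on the boundary of a marked domain. A crossing of it is \emph{unforced} if it takes place in a component of the annulus, within the domain, that does not separate the two marked points.

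\begin{theorem}[Kemppainen--Smirnov {\cite[Theorem 1.5, Corollary 1.7, Section 2]{KS}}]\label{thm:KS}
Consider a family of laws of simple chordal curves that is stable under conditioning on initial segments. Suppose that there are $M,p>0$ such that every quadrilateral of modulus at least $M$, with two opposite sides on the boundary and not separating the marked points, is crossed with probability at most $1-p$. Then an unforced crossing of an annulus with radii $r<R$ has probability at most $C(r/R)^\beta$, where $C,\beta>0$ depend only on $M,p$. After mapping to $\DD$, the curves and their driving functions are jointly tight, and every limit is a Loewner curve with its driving function.
\end{theorem}

If $m$ has the crossing property, this applies to the massive SLE$_4$ curves in all domains $\Omega\Subset D$. Indeed, work in $(\HH,0,\infty)$. The inner crosscut of such a quadrilateral has an endpoint $x$ on one half-axis, and it is at extremal distance at least $M$ from the other half-axis. For large $M$ it therefore lies in $\{|z-x|<r_0|x|\}$.

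\subsection{A soup of Brownian loops and open paths}\label{sec:soup}

Let $\Omega$ be a bounded Jordan domain with piecewise analytic boundary, and let $m$ be continuous on $\overline\Omega$. Split the boundary into two or four arcs of alternating signs. Let $\nu_{z,w}$ be the measure on Brownian paths in $\Omega$ from $z$ to $w$, weighted by $\exp(-\int m^2)$, with total mass $G_\Omega(z,w)$. For an endpoint on the boundary, take the inward normal derivative. Set
\[
\mathsf s(dz)=\lambda m^2(z)\,dz\ \text{ in }\Omega,\qquad \mathsf s(dz)=2\lambda\,|dz|\ \text{ on }\partial\Omega^+ .
\]
The \emph{soup} $\cS_\Omega$ is the union of two independent Poisson processes. The first is the massive Brownian loop soup of intensity $1/2$ \cite{Cam}. The second consists of \emph{open paths}, with intensity $\frac12\iint\nu_{z,w}\,\mathsf s(dz)\mathsf s(dw)$.

A \emph{chain} is a finite sequence of paths of the soup in which consecutive paths meet. It \emph{starts on} $\partial\Omega^+$ if its first path has an end there. \emph{Clusters} are the classes of paths joined by chains. A Brownian path that hits the closure of an independent cluster inside $\Omega$ almost surely hits the cluster itself, since it winds around the hitting point. We use this fact, and the FKG inequality for Poisson processes, freely.

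Consider the paths that stay in a subdomain $O$, apart from ends on $\partial\Omega^+$. Their intensity does not depend on the rest of $\Omega$. Let $v_O(z)$ be the probability that killed Brownian motion from $z$ leaves $O$ alive through $\partial\Omega^+$. The total weight of the ways of finishing an open path from $z$ within $O$ is
\[
s_O(z)=\lambda\,\PP_z(\text{killed in }O)+2\lambda\,v_O(z).
\]
This is at most $2\lambda$, and at least $\lambda$ times the ordinary harmonic measure of $\partial\Omega^+$ in $O$.

Let $F\subset O$ be compact. By decomposing at the first visit to $F$, the intensity of the open paths in $O$ that meet $F$ is $\frac12\cE(g)$, where $g\in\cH(O)$ equals $s_O$ on $F$ and is massive harmonic elsewhere. For the paths with both ends on $\partial\Omega^+$, replace $s_O$ by $2\lambda v_O$. These two intensities are therefore at least
\begin{equation}\label{eq:cap}
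\tfrac12\big(\min_Fs_O\big)^2\Cp_O(F)\qquad\text{and}\qquad2\lambda^2\big(\min_Fv_O\big)^2\Cp_O(F),
\end{equation}
where $\Cp_O$ is the ordinary capacity relative to $O$.

\begin{proposition}\label{prop:soup}
The soup $\cS_\Omega$ and the interfaces of the massive GFF with boundary values $\pm\lambda$ can be coupled so that:
\begin{itemize}\setlength{\itemsep}{0em}
\item no chain starting on $\partial\Omega^+$ enters a component of the complement of the interfaces that is adjacent to $\partial\Omega^-$;
\item the interfaces lie in the closure of the union of these chains;
\item if an interface joins two different positive arcs, then so does a chain.
\end{itemize}
\end{proposition}

\section{Massive SLE$_4$ via exhaustion}

In this section we prove Theorem \ref{thm:limit}. Let $m$ have the crossing property, and let $\varphi_n\to\varphi$ be the maps associated with a sequence $\Omega_n\Subset D$. We work in $\DD$, with $a=-i$, $b=i$, and with the pullbacks $m_n,m_\infty$ of $m$ by $\varphi_n,\varphi$.

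\subsection{Subsequential limits}

Let $A$ be an initial segment of a Loewner curve from $b$ to $a$, possibly $A=\{b\}$, and let $b'$ be its tip. Let $\DD_A$ be the component of $\DD\setminus A$ adjacent to $a$. Its boundary is locally connected, so its uniformizing map extends continuously. Let $(\Psi_n,\tilde\gamma_n)$ be the coupling of Section \ref{sec:bounded} in $(\DD_A,a,b')$ with mass $m_n$. For $A=\{b\}$ we write $(\Phi_n,\gamma_n)$.

\begin{proposition}\label{prop:sub}
The pairs $(\Psi_n,\tilde\gamma_n)$ are tight. In any subsequential limit $(\Psi,\tilde\gamma)$, the curve is the image of a Loewner curve. Item 3 of Theorem \ref{thm:main} holds at finite stopping times for the restriction of $\Psi$ to the component adjacent to the target. Moreover:
\begin{itemize}\setlength{\itemsep}{0em}
\item[(a)] a given point $y\in\partial\DD_A\setminus\{a,b'\}$ is almost surely not on $\tilde\gamma$;
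\item[(b)] almost surely, $\tilde\gamma$ does not meet $(A\cap\DD)\setminus\{b'\}$;
\item[(c)] let $S$ be a crosscut of length at most $\delta$ ending at the prime end $b'$, and let $W$ be the component of $\DD_A\setminus S$ that is not adjacent to $a$. Then $\tilde\gamma$ visits $W\cap\{|z-b'|>d\}$ with probability at most $C(\delta/d)^\beta$.
\end{itemize}
\end{proposition}

\begin{proof}
The pair $(\Psi_n,\tilde\gamma_n)$ is the pullback of the coupling in $\varphi_n(\DD_A)\Subset D$, so Theorem \ref{thm:KS} applies to the curves. The fields are tight, because their means are bounded by $\lambda$ and their covariances by the massless one.

Let $\phi_{n,t}$ and $G_{n,t}$ be the conditional mean and covariance at time $t$. For a test function $f$, and a bounded continuous function $Y$ of the curve and its driving function up to time $t$,
\begin{equation}\label{eq:char}
\EE\big[Ye^{i(\Psi_n,f)}\big]=\EE\Big[Y\exp\Big(i(\phi_{n,t},f)-\tfrac12G_{n,t}(f,f)\Big)\Big].
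\end{equation}
Take $Y$ to vanish unless $f$ is supported in the component adjacent to the target. Convergence of the driving functions gives the hypotheses of Lemma \ref{lem:stab} for the images of these components under $\varphi_n$. So \eqref{eq:char} passes to the limit. It extends to stopping times by approximation from above and the same lemma.

For (a), the hyperbolic geodesic from $a$ to $b'$ avoids some disc around $y$. Every crossing of an annulus around $y$ inside that disc is then unforced. For (c), the curve must cross $\{2\delta<|z-b'|<d\}$ within $W$. This is unforced, because $a$ and $b'$ can be joined outside $W$. Both bounds concern open events, so they pass to the limit.

For (b) we adapt an estimate for the harmonic explorer \cite{SS05}. Map $(\DD_A,a,b')$ to $(\HH,0,\infty)$. Let $x_0\neq0$ correspond to a point of $\DD$, and suppose by symmetry that $x_0<0$. Choose $\ell<|x_0|/4$ so that the half-disc $U$ of radius $4\ell$ around $x_0$ corresponds to a relatively compact subset of $\DD$. The squared masses then have uniformly bounded integrals over $U$. Put $I=[x_0-2\ell,x_0+2\ell]$, and let $\tau$ be the first time that $\tilde\gamma_n$ is within $\eps$ of a point $\xi\in[x_0-\ell,x_0+\ell]$.

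For each $z$, the process $N_t(z)=\lambda-\phi_{n,t}(z)$ is a bounded nonnegative martingale. By \eqref{eq:FK}, $N_0(z)$ is at most $2\lambda$ times the probability that Brownian motion is killed in $U$ or leaves $U$ through the semicircle. The massless Green function of $\HH$ has integral at most $y$ over a horizontal line of height $y$. Hence
\[
\limsup_{y\to0}\frac1y\int_IN_0(x+iy)\,dx\le C,
\]
uniformly in $n$.

Now suppose that $\tau<\infty$. Start Brownian motion at $x+iy$, with $x\in[\xi-\ell,\xi-2\eps]$ and $y$ small. With probability at least $cy/|x-\xi|$, it avoids $\{|z-\xi|\le\eps\}$ and leaves $\HH$ to the right of $\xi$. It then leaves the slit domain at a point with boundary value $-\lambda$. So $N_\tau(x+iy)\ge c\lambda y/|x-\xi|$. Optional stopping and Fatou's lemma give $\PP(\tau<\infty)\le C/\log(\ell/2\eps)$. Let $n\to\infty$ and then $\eps\to0$. Countably many such intervals cover the relevant part of the boundary.
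\end{proof}

\subsection{The conditional law of one curve given the other}

Let $(\Phi,\gamma)$ be a subsequential limit of $(\Phi_n,\gamma_n)$. Let $(-\Phi,\eta)$ be a subsequential limit of couplings from $b$ to $a$, possibly along a different sequence of domains. The law of $\Phi$ is the same in both. We sample $\gamma$ and $\eta$ independently given $\Phi$.

\begin{proposition}\label{prop:cond}
Let $\sigma$ be a finite stopping time of $\eta$, and let $A=\eta[0,\sigma]$. Given $\eta$ up to time $\sigma$, the curve $\gamma$ stopped on hitting $A$ has the law of a subsequential limit $\tilde\gamma$ in $\DD_A$, stopped on hitting $A$. The same holds with $\gamma$ and $\eta$ exchanged.
\end{proposition}

\begin{proof}
Let $V\Subset V'$ be connected, relatively open subsets of $\overline\DD$ containing $a$. Let $F$ be a bounded continuous function of an unparametrized curve that depends only on the part before its exit from $V$. Such functions determine the law of this part: one can stop the curve at distance $u$ from $\overline\DD\setminus V$ and average smoothly in $u$. Write $k(\Phi)=\EE[F(\gamma)\mid\Phi]$.

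\begin{claim}\label{claim}
Let $A$ be deterministic and disjoint from $\overline{V'}$. Let $(\Psi,\tilde\gamma)$ be a limit in $\DD_A$ along a subsequence of the sequence that defines $(\Phi,\gamma)$. Then $k$ depends only on $\Phi|_{V'}$, the laws of $\Phi|_{V'}$ and $\Psi|_{V'}$ are equivalent, and $\EE[F(\tilde\gamma)\mid\Psi]=k(\Psi|_{V'})$.
\end{claim}

Assume the claim. By Proposition \ref{prop:sub} applied to $\eta$, the conditional law of $\Phi$ in $\DD_A$ is that of $\Psi$. By conditional independence, on the event $A\cap\overline{V'}=\emptyset$,
\[
\EE\big[F(\gamma)\mid\eta[0,\sigma]\big]=\EE\big[k(\Phi|_{V'})\mid\eta[0,\sigma]\big]=\EE[F(\tilde\gamma)],
\]
where $A$ is frozen in the last expectation. Apply this to a countable family of triples $(V,V',F)$. The sets $V$ can be chosen to exhaust the component of $a$ in $\overline\DD\setminus A$, and the proposition follows.
\end{proof}

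\begin{proof}[Proof of Claim \ref{claim}]
Write $\|\cdot\|_n$ and $\|\cdot\|$ for the norms of $\cH(\DD_A)$ with masses $m_n$ and $m_\infty$. Let $X_n(p)$ and $X(p)$ be the centred Gaussian variables associated with $p$ by the fields $\Psi_n$ and $\Psi$.

Suppose that $p_n\to p$ in $L^2$ and $\|p_n\|_n\to\|p\|$. For a test function $f$, Lemma \ref{lem:stab} gives
\[
\operatorname{Var}\big(X_n(p_n)-(\Psi_n,f)\big)=\|p_n\|_n^2-2(p_n,f)+G_{n,0}(f,f)\longrightarrow\|p-G_{\DD_A}f\|^2 .
\]
The limit can be made arbitrarily small by the choice of $f$. So $X_n(p_n)\to X(p)$ jointly with the field and the curve. Gaussian exponentials with bounded variance are uniformly integrable. Therefore, for bounded continuous $g$,
\begin{equation}\label{eq:tilt}
\EE\big[F(\tilde\gamma_n)g(\Psi_n)e^{X_n(p_n)-\|p_n\|_n^2/2}\big]\longrightarrow\EE\big[F(\tilde\gamma)g(\Psi)e^{X(p)-\|p\|^2/2}\big]=\EE\big[\tilde k(\Psi+p)g(\Psi+p)\big].
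\end{equation}
Here $\tilde k(\Psi)=\EE[F(\tilde\gamma)\mid\Psi]$, and the equality is the Cameron--Martin formula.

First take $p_n=p\in C_c^\infty(\DD_A\setminus\overline V)$. By locality, the left side of \eqref{eq:tilt} is $\EE[F(\tilde\gamma_n)g(\Psi_n+p)]$. Hence $\tilde k(\Psi+p)=\tilde k(\Psi)$ almost surely. So $\tilde k$ depends only on the variables $X(p')$ with $p'$ orthogonal to all such $p$. Every element of $\cH(\DD_A)$ that vanishes on $V'$ is a limit of such $p$, so these variables are determined by $\Psi|_{V'}$. In the same way, $k$ depends only on $\Phi|_{V'}$.

Next, by the Markov property, the restriction of $\Phi_n$ to $\DD_A$ has the law of $\Psi_n+\xi_n$. Here $\xi_n$ is an independent Gaussian function solving $\Delta\xi_n=m_n^2\xi_n$. Define $\xi$ similarly for $m_\infty$. The mean of $\xi_n$ is bounded by $2\lambda$ times the harmonic measure of $A$. Its covariance is a difference of two massive Green functions, and is bounded by the corresponding massless difference. Near $\overline{V'}$, the mean and the standard deviation are therefore $O(1-|z|)$, uniformly in $n$. In particular $\xi_n$ and $\xi$ vanish on $\partial\DD$ there.

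By Lemma \ref{lem:stab} and interior equicontinuity, the means and covariances converge pointwise, including on the diagonal. So $\xi_n\to\xi$ in law in $L^2$ of a neighbourhood of $\overline{V'}$. We may assume that the convergence is almost sure.

Let $\zeta$ be a smooth cutoff supported in this neighbourhood and equal to $1$ on $V'$. Put $p_n=\zeta\xi_n$ and $p=\zeta\xi$. Testing the equation against $\zeta^2(\pm\xi-\eps)^+$ shows that $p\in\cH(\DD_A)$. Testing it against $\zeta^2\xi$ then gives
\[
\|p\|^2=\int|\nabla\zeta|^2\xi^2,\qquad\text{and likewise}\qquad\|p_n\|_n^2=\int|\nabla\zeta|^2\xi_n^2 .
\]
Thus \eqref{eq:tilt} holds conditionally on the functions $\xi_n$. Take $g$ depending only on the field in $V'$, and average. By locality, the left side becomes $\EE[F(\gamma_n)g(\Phi_n)]$. We obtain $\EE[k(\Phi)g(\Phi)]=\EE[\tilde k(\Phi|_{V'})g(\Phi)]$, so $k=\tilde k$ almost everywhere. The two laws are equivalent because $\Phi|_{V'}$ is an independent Cameron--Martin shift of $\Psi|_{V'}$.
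\end{proof}

\subsection{Identification of the limit}

\begin{proposition}\label{prop:equal}
Almost surely, $\gamma$ and $\eta$ are simple and have the same trace.
\end{proposition}

\begin{proof}
Let $T(s)$ be the first time that $\gamma$ hits $\eta[0,s]$. We first show that, for fixed $s$, almost surely
\begin{equation}\label{eq:tip}
\gamma(T(s))=\eta(s).
\end{equation}
Write $T=T(s)$ and $x=\gamma(T)$, and suppose that $x\ne\eta(s)$. Let $J$ be the arc of $\partial\DD\setminus\eta[0,s]$ containing $a$. By Proposition \ref{prop:cond} and parts (a), (b) of Proposition \ref{prop:sub}, almost surely $x\in\partial\DD\setminus(\overline J\cup\{b\})$. Let $y$ be the endpoint of $J$ that lies between $a$ and $x$ on the boundary arc from $a$ to $b$ containing $x$. Before time $T$, the curve $\gamma$ can touch $\partial\DD$ only in $J$. So there are rationals $t<T$ and $d>0$ such that $\gamma[t,T)\subset\DD$ and $|x-y|>2d$.

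Fix $t$ and $d$, and let $\tau_\delta$ be the first time after $t$ that $\gamma$ is within $\delta$ of $\partial\DD$. On the event under consideration, $\tau_\delta<T$ and $\tau_\delta\to T$ as $\delta\to0$. For small $\delta$, the radial segment from $\gamma(\tau_\delta)$ to $\partial\DD$ is a crosscut of the remaining domain, of length $\delta$. It separates from $b$ a component $W$ that contains all points of $\DD$ near $y$.

The curve $\eta$ visits $y$ before hitting $\gamma[0,\tau_\delta]$, and it is inside $\DD$ at arbitrarily close times. So it visits $W$ at distance more than $d$ from $\gamma(\tau_\delta)$ before hitting $\gamma[0,\tau_\delta]$. Apply Proposition \ref{prop:cond} with the roles exchanged, and then part (c). This has probability at most $C(\delta/d)^\beta$. Letting $\delta\to0$ proves \eqref{eq:tip}.

Almost surely, \eqref{eq:tip} holds for all rational $s$. The function $T$ is nonincreasing and right-continuous, so it holds for all $s$. Suppose that $\eta(s_1)=\eta(s_2)$ with $s_1<s_2$. Then $\gamma(T(s_2))\in\eta[0,s_1]$, so $T(s_1)=T(s_2)$. By \eqref{eq:tip}, $\eta$ is constant on $[s_1,s_2]$, which is impossible. Thus $\eta$ is simple and its trace lies in that of $\gamma$. The same holds with the curves exchanged.
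\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Given $\Phi$, the two traces are independent and equal. Each is therefore a function of $\Phi$, and a simple curve is determined by its trace and starting point. This proves item 4. Keep $\eta$ fixed and vary the sequence and subsequence defining $\gamma$. All the limits $(\Phi,\gamma)$ have the same law, which proves item 1. Item 2 is Proposition \ref{prop:sub} at time $0$.

For item 3, we first check that $\gamma$ has zero area. Let $f$ be the uniform probability density on the disc of radius $r$ around $z\in\DD$. Then
\[
\EE[G_{n,0}(f,f)-G_{n,\infty}(f,f)]=\operatorname{Var}(\phi_{n,\infty},f)\le\lambda^2 .
\]
For small $r$ we have $G_{n,0}(f,f)\ge c\log(1/r)$, while $G_{n,\infty}(f,f)\le C$ if $\gamma_n$ meets the disc. Hence $\PP(z\in\gamma)=0$.

Now let $t\le\infty$, and realize $\gamma_n\to\gamma$ almost surely. For $z\notin\gamma$, the component of $z$ in $\DD\setminus\gamma_n[0,t]$ converges to its component in $\DD\setminus\gamma[0,t]$. Since $\gamma$ is simple, the harmonic functions with values $\pm1$ on the two sides also converge, by the Beurling estimate. By Lemma \ref{lem:stab}, \eqref{eq:char} passes to the limit for every test function. The extension to stopping times is as before.

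Finally, by Propositions \ref{prop:cond} and \ref{prop:equal}, the reversal of $\gamma[\tau,\infty]$ is conditionally a subsequential limit in the remaining domain. Items 1 and 4 for that domain give item 5.
\end{proof}

\section{Percolation of the soup and the crossing property}

Let $U=\{z\in\HH:|z|<1\}$. The main estimate is the following.

\begin{proposition}\label{prop:arm}
Let $m$ be of type (A) or (B). There are a compact set $K\subset U$ and $p>0$ such that the following holds. Let $\Omega\Subset D$ be a marked analytic Jordan domain, and let $f$ map $\HH$ conformally onto $\Omega$ with $f([-1,1])\subset\partial\Omega^+$. With probability at least $p$, the soup $\cS_\Omega$ has a chain in $f(\overline U)$ that starts on $\partial\Omega^+$ and meets $f(K)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
By the first inequality of Lemma \ref{lem:compare}, we may assume that $m=m_0$. If $\Omega=\psi(\DD)\Subset D$, the pullbacks of $m^2$ by $z\mapsto\psi(rz)$ converge in $L^1(\DD)$ as $r\uparrow1$. By the second inequality, we may therefore assume that $\Omega$ is analytic. By symmetry and scaling, take $x=-1$ in Definition \ref{def:cross}.

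We have $m\le C\varrho_D$. By the Schwarz--Pick lemma, the pullback of $m$ to $\HH$ is at most $C/\operatorname{Im}z$. Apply Proposition \ref{prop:arm} in the half-discs of radius $1/4$ around $-1/2$ and $-3/2$. With probability bounded below, the soup also contains a loop that avoids $\{|z+1|\le1/8\}$ and surrounds both copies of $K$. By FKG, all three events occur with probability bounded below. The two chains and the loop then separate $\{|z+1|<1/8\}$ from the positive half-axis. By Proposition \ref{prop:soup}, the curve avoids this half-disc.
\end{proof}

\subsection{Masses of type (A)}

Write $z=x+iy$. Let $Q=(-2L,2L)\times(0,1)$, with boundary values $\lambda$ on the top and bottom and $-\lambda$ on the two sides.

\begin{lemma}\label{lem:rect}
For each $c<1$ there is $L\ge1$ such that the following holds. If $m$ is continuous on $\overline Q$ and $m\le c/y$, then $\cS_Q$ has a chain from the top to the bottom with probability at least $1/2$.
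\end{lemma}

\begin{proof}
Let $\alpha$ be the interface from the top left corner. Let $N$ be the event that it ends at the top right corner. Otherwise it ends at the bottom left corner, so by Proposition \ref{prop:soup} it suffices to show that $\PP(N)\le1/2$. Constants below depend only on $c$.

Let $\chi:\RR\to[0,1]$ be smooth, supported in $(-L,L)$, equal to $1$ on $[-L/2,L/2]$, and such that $|\chi'|\le C/L$ and $|\chi''|\le C/L^2$. Put $p(z)=\chi(x)(1-y)$. Let $p_\eps$ be $p$ times a smooth cutoff in $y$ that vanishes near $0$ and equals $1$ for $y\ge\eps$. Put $f_\eps=(-\Delta+m^2)p_\eps$. Let $\phi_0$ and $\phi_\alpha$ be the mean of the field before and after conditioning on $\alpha$, and set
\[
M=(\phi_\alpha-\phi_0,f_\eps),\qquad V=(G_Q-G_{Q\setminus\alpha})(f_\eps,f_\eps).
\]
Computing the Laplace transform of the field tested against $f_\eps$ in two ways gives
\begin{equation}\label{eq:exp}
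\EE\big[e^{-\theta M-\theta^2V/2}\big]=1,\qquad\theta\in\RR .
\end{equation}

Work on the event that $N$ holds and $\alpha$ stays above height $\eps$. Let $O$ be the part of $Q$ below $\alpha$. Let $q$ equal $1$ on $Q\setminus O$, be massive harmonic in $O$, and vanish on the bottom and the sides. Let $h(x)\le1$ be the height of the lowest point of $\alpha$ above $x$. The Cauchy--Schwarz inequality on vertical lines gives
\begin{equation}\label{eq:J}
J:=\int\chi|\nabla q|^2\ \ge\ \int\frac{\chi(x)}{h(x)}\,dx\ \ge\ L .
\end{equation}
The quantity $V$ is the least energy of a function in $\cH(Q)$ that agrees with $p$ on $\alpha$. By Hardy's inequality and \eqref{eq:J},
\[
V\le\cE(pq)\le5\int|\nabla(pq)|^2\le C(J+L)\le CJ .
\]

We now bound $M$. By Green's formula, $M=\Lambda(\phi_\alpha-\phi_0)$, where
\[
\Lambda(g)=\int\chi(x)\,\partial_yg(x,0)\,dx+\int_Qg\,(-\Delta+m^2)p .
\]
The functional $\Lambda$ vanishes on massive harmonic functions in $Q$ that are zero on the top and bottom. So we may replace $\phi_0$ by the massive harmonic function $\phi^+\ge0$ with values $\lambda$ on the top and bottom and $0$ on the sides. By the maximum principle, $\phi_\alpha-\phi^+\le-\lambda q$ in $O$, and both sides vanish on the bottom. Also $\phi_\alpha-\phi^+\le\lambda$ in $Q\setminus O$. Since $\int|\Delta p|\le C$,
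\[
M\le C-\lambda\Big(\int\chi\,\partial_yq(x,0)\,dx+\int_Om^2pq-\int_{Q\setminus O}m^2p\Big).
\]
Testing the equation for $q$ against $\chi(1-q)$ gives
\[
\int\chi\,\partial_yq(x,0)\,dx+\int_Om^2pq=J+\int_Om^2\chi\,(q^2-yq)-\frac12\int_O(1-q)^2\chi'' .
\]
Now $q^2-yq\ge-y^2/4$ and $m^2\le c^2/y^2$. Hence
\[
\int_{Q\setminus O}m^2p-\int_Om^2\chi\,(q^2-yq)\le c^2\int\chi(x)\Big(\frac1{h(x)}-1+\frac14\Big)dx\le c^2J .
\]
It follows that $M\le C-\lambda(1-c^2)J$.

For a small fixed $\theta>0$, the exponent in \eqref{eq:exp} is therefore at least $c'J-C\ge c'L-C$, with $c'>0$. Letting $\eps\to0$, we obtain $\PP(N)\le Ce^{-c'L}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:arm} for type (A)]
Pull back to $\HH$, where $m\le c/y$ by the Schwarz--Pick lemma. Rescale so that $U$ has radius $4L$. The paths of $\cS_Q$ with no end on the top have the same law as the paths of $\cS_\Omega$ that stay in $Q$, and we identify them. Let $\cC$ be the closed union of the bottom of $Q$ and the chains of these paths that start on it.

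Call $\cC$ \emph{low} if it stays below height $1/2$. Let $w$ be the probability that killed Brownian motion from $2i$ hits $\cC$ before leaving $U$ elsewhere. Suppose that $\cC$ is low. A path from the top of $Q$ that meets $\cC$ must first reach height $3/4$, and these initial parts have bounded total intensity. By Harnack's inequality and $s_Q\le2\lambda$, such paths have intensity at most $Cw$. They are independent of $\cC$, so Lemma \ref{lem:rect} gives
\begin{equation}\label{eq:low}
\PP(\cC\text{ is not low})+C\,\EE[w;\ \cC\text{ is low}]\ge1/2 .
\end{equation}

Let $F=\{|z-2i|\le1/2\}$. The function $s_U$ is bounded below on $F\cup\overline Q$. By \eqref{eq:cap}, the open paths of $\cS_\Omega$ in $U$ that meet $F$ have intensity bounded below. By the Markov property and Harnack's inequality, those that go on to meet $\cC$ have intensity at least $c'w$. They do not stay in $Q$, so they are independent of $\cC$. Together with \eqref{eq:low}, this proves the proposition with $K=[-2L,2L]\times[1/3,3]$.
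\end{proof}

\subsection{Masses of type (B)}

Take $D=\DD$. In this subsection, distances, areas, half-planes and the balls $B(z,r)$ are hyperbolic unless we say otherwise. Let $\Gamma$ be the cocompact group, and let $\mathcal F$ be a bounded fundamental domain.

Let $\cS$ be the soup in $\DD$ made of the loops and of the open paths with both ends in the bulk. Its law is $\Gamma$-invariant and its paths are compact. The open paths that meet a given ball have finite intensity, as do the loops of diameter at least $1$ that meet it.

\begin{lemma}\label{lem:perc}
There are $R,p_1>0$ such that the following holds for every half-plane $H$ and every $z\in\partial H$. With probability at least $p_1$, the paths of $\cS$ contained in $H$ have an unbounded cluster that meets $B(z,R)$.
\end{lemma}

\begin{proof}
It suffices to find one half-plane $H_0$ whose paths have an unbounded cluster with positive probability. Indeed, the pairs of fixed points of elements of $\Gamma$ are dense. So every half-plane contains an image of $H_0$ with room to spare. Finitely many images serve for all half-planes whose boundary meets $\mathcal F$, by compactness. Suppose then, for a contradiction, that there is no such $H_0$.

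\emph{Step 1: few clusters cross an annulus.} The clusters of the massless loop soup have closures of zero area, and only finitely many large ones meet a compact set \cite{SW}. A small enough ball therefore meets no large cluster, with positive probability. Cover a circle by such balls and use FKG. A given annulus is then crossed by no chain of $\cS$, with positive probability. By the BK inequality \cite{vdB}, the maximal number of crossing chains with no path in common has finite mean. The bound depends only on the two radii.

\emph{Step 2: chains do not travel around a large ball.} Let $W_r$ be the event that some chain contains a continuum of Euclidean diameter at least $1/10$ that avoids $B(0,r)$. We show that $\PP(W_r)\to0$.

Take an independent invariant Poisson process of geodesics with intensity $\eps$, and delete all paths that meet one of them. Each remaining cluster lies in a half-plane, so it is bounded by our assumption. For such a cluster $C$, let $C^+$ be its $1$-neighbourhood. Let $\omega_C(z)$ be the probability that ordinary Brownian motion from $z$ hits $\overline C$. The spectral gap of the hyperbolic plane is $1/4$, so
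\[
\|\omega_C\|_{L^2}^2\le4\Cp_\DD(\overline C)\le4\Area(C^+).
\]
Let $A_r$ be the operator that averages over balls of radius $r$. Its norm on $L^2$ is at most $C(1+r)e^{-r/2}$, by the Schur test with the square root of the Poisson kernel. For $\theta>0$, the set $N_r(C)=\{A_r\omega_C\ge\theta\}$ thus satisfies
\[
\Area(N_r(C))\le4\theta^{-2}\|A_r\|^2\Area(C^+).
\]

Consider only the clusters of diameter more than $4$. Let each point of $N_r(C)$ send unit mass, spread uniformly over $C^+$. This transport is $\Gamma$-invariant in law, so the expected masses leaving and entering $\mathcal F$ are equal. By Step 1,
\begin{equation}\label{eq:mtp}
\int_{\mathcal F}\PP\big(z\in N_r(C)\text{ for some }C\big)\,dz\le4\theta^{-2}\|A_r\|^2\int_{\mathcal F}\EE\,\#\{C:z\in C^+\}\,dz\le C'\theta^{-2}\|A_r\|^2,
\end{equation}
uniformly in $\eps$.

Let $\mathcal F\subset B(0,r_1)$. A continuum as in the definition of $W_{r+r_1}$ is hit from every $z\in\mathcal F$ with probability at least some fixed $\theta$. This hitting probability is harmonic in $B(z,r)$. If the chain is not deleted and $C$ is its cluster, it follows that $A_r\omega_C\ge\theta$ on $\mathcal F$. For large $r$, the cluster has diameter more than $4$. A given chain survives with probability tending to $1$ as $\eps\to0$. So \eqref{eq:mtp} gives $\PP(W_r)\to0$.

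\emph{Step 3: self-duality.} Split the boundary of $\Omega=B(0,n)$ into two halves. Exchanging their signs does not change the law of the interface, by the symmetry $\Phi\to-\Phi$. So for one choice of signs, the origin is on the positive side with probability at least $1/2$. The interface then meets the radius that ends at the midpoint of $\partial\Omega^-$. By Proposition \ref{prop:soup}, a chain starting on $\partial\Omega^+$ comes arbitrarily close to this radius.

Brownian motion in $\DD$ has $\int m^2=\infty$ almost surely, by ergodicity on the compact quotient. By time reversal, the same holds on every initial piece of almost every Brownian excursion from $\partial\DD$. Excursions stopped at a fixed Euclidean distance from their starting point have finite total measure. Rescale $\Omega$ to $\DD$ and use dominated convergence. The largest Euclidean diameter of a path of $\cS_\Omega$ with an end on $\partial\Omega^+$ then tends to $0$ in probability as $n\to\infty$.

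Discard the chain above up to its last such path. For every fixed $R'$, with probability at least $1/2-o(1)$, what remains is a chain of $\cS$ of Euclidean diameter at least $1/2$ that is not contained in $B(0,R')$. Let $I_r$ be the event that chains from $B(0,r)$ reach arbitrarily far. We have shown that $\PP(I_r\cup W_r)\ge1/2$. By Step 2, $\PP(I_r\setminus W_r)>0$ for large $r$.

On this event, remove the paths that meet $B(0,r)$. Their union is bounded. By Step 1, one of the remaining clusters is unbounded. Its Euclidean diameter is at most $1/10$, so it lies in one of countably many fixed half-planes. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:arm} for type (B)]
Let $R$ be as in Lemma \ref{lem:perc}, and let $\kappa>0$ be a small constant. The bound $m\le C\varrho_\DD$ and the conclusion of that lemma are unchanged by M\"obius maps. So we may assume that $f(i\kappa)=0$.

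\emph{Case 1: $\partial\Omega$ meets $B(0,R+10)$.} Let $F$ be the image of the closed unit ball of $\HH$ around $i\kappa$. Then $F\subset\overline B(0,1)$. Let $O$ be the component of $f(U)\cap B(0,R+12)$ that contains $F$.

Brownian motion from $F$ leaves $\Omega$ before leaving $B(0,R+12)$ with probability at least $c(R)$, by the Beurling projection theorem. It leaves $f(U)$ before leaving $\Omega$ with probability $O(\kappa)$. The expectation of $\int m^2$ before it leaves the ball is bounded. For small $\kappa$, Jensen's inequality therefore bounds $v_O$ from below on $F$. Also $\Cp_O(F)\ge\Cp_\Omega(F)$, which is an absolute constant. By \eqref{eq:cap}, a single path joins $\partial\Omega^+$ to $F$ with probability bounded below.

\emph{Case 2: $B(0,R+10)\subset\Omega$.} By Wolff's length--area lemma \cite[Section 2.2]{Pom}, for small $\kappa$, some semicircle around $0$ of radius in $(\sqrt\kappa,1)$ has an image of Euclidean length at most $1/100$. This crosscut lies within Euclidean distance $1/50$ of a point $\zeta\in\partial\DD$. Let $H$ be the half of $\DD$ opposite to $\zeta$, and let $H'$ be its $3$-neighbourhood. Then $H'$ avoids the crosscut.

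Let $O\subset O'$ be the components of $\Omega\cap H$ and $\Omega\cap H'$ that contain $B(0,R)\cap H$. Then $O'\subset f(U)$. As in Case 1,
\begin{equation}\label{eq:v}
v_{O'}\ge c\quad\text{at every point of }\overline O\text{ within distance $2$ of }\partial\Omega .
\end{equation}

Let $\cC$ be the closed union of $B(0,R)\cap H$ and the chains of $\cS$ in $O$ that meet it. Given $\cC$, define two intensities:
\begin{itemize}\setlength{\itemsep}{0em}
\item $\Theta$ is the intensity of the paths of $\cS$ in $H$ that meet both $\cC$ and $\partial\Omega$;
\item $\Theta'$ is the intensity of the paths of $\cS_\Omega$ in $O'$ that meet $\cC$ and have an end on $\partial\Omega^+$.
\end{itemize}
Both families are drawn from parts of the soups that are independent of $\cC$. Lemma \ref{lem:perc} gives $\EE[1-e^{-\Theta}]\ge p_1$. We show that
\begin{equation}\label{eq:Theta}
\Theta'\ge c\min(1,\Theta).
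\end{equation}

If $\cC$ comes within distance $1$ of $\partial\Omega$, it contains a continuum of diameter $1/2$ on which \eqref{eq:v} holds. Then $\Theta'\ge c$ by \eqref{eq:cap}. So suppose that $\cC$ stays at distance more than $1$ from $\partial\Omega$.

Take an open path counted by $\Theta$, and keep only its maximal piece in $O$ around its first visit to $\cC$. At least one end of this piece is on $\partial\Omega^+$. The parts discarded at such an end have total weight at most $\lambda$, whereas $\mathsf s$ has density $2\lambda$ there. So open paths contribute at most $\Theta'$ to $\Theta$.

A loop counted by $\Theta$ contains an excursion in $O$ that meets $\cC$, from some $y\in\partial\Omega^+$ to some $y'\in\partial\Omega^+$. The rest of the loop has total weight $G_H(y',y)$. Cut the excursion at its first visit $x$ to $\cC$. Everything after $x$ has total weight
\[
g_y(x)=\EE_x\big[G_H(B_T,y);\ B\text{ leaves }O\text{ alive through }\partial\Omega\big],
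\]
where $T$ is the exit time from $O$. Outside $B(y,1)$ we have $g_y\le G_H(\cdot,y)\le C$, and $g_y$ vanishes on $\partial H$. By \eqref{eq:v} and the maximum principle in $O\setminus B(y,1)$, we get $g_y\le Cv_{O'}$ on $\cC$. Since $2\lambda v_{O'}(x)$ is the weight of finishing on $\partial\Omega^+$, loops contribute at most $C\Theta'$. This proves \eqref{eq:Theta}.

Hence $\EE[1-e^{-\Theta'}]\ge cp_1$. With at least this probability, a chain in $f(\overline U)$ joins $\partial\Omega^+$ to $\overline B(0,R)$. The preimage of this ball is within distance $C(R)$ of $i\kappa$. In both cases we may take for $K$ a closed ball of $\HH$ around $i\kappa$, with radius depending only on $R$. It lies in $U$ for small $\kappa$.
\end{proof}

This completes the proof of Theorem \ref{thm:cross}, and so of Theorem \ref{thm:main}.

\subsection{Some properties of the limit}

\begin{proof}[Proof of Corollary \ref{cor}]
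The inequality in the first item holds in each $\Omega_n\Subset D$, by Lemma \ref{lem:compare}. It passes to the limit for compact $E$, by applying the portmanteau theorem to small neighbourhoods of $E$. It extends to all $E$ by inner regularity. For a mass of \cite{Pap}, the pullbacks of $m^2$ from the domains $\varphi(r\DD)$ converge in $L^1$ as $r\uparrow1$. Lemma \ref{lem:compare} then identifies $P^m$ with the law in \cite{Pap}. The joint laws agree by item 3 of Theorem \ref{thm:main} with $\tau=\infty$.

For the second item, we may assume that $m=m_0$, by the first. Work in $(\HH,0,\infty)$, and exhaust $\HH$ by hyperbolic balls $\Omega_n$. Fix $\delta>0$ and $j\ge1$. In each half-annulus $\{8^k<|z|<8^{k+1}\}$ with $1\le k\le j$, consider three events:
\begin{itemize}\setlength{\itemsep}{0em}
\item a chain joins $\partial\Omega_n^+$ to the bulk, as in Proposition \ref{prop:arm};
\item a chain joins the bulk to a point within Euclidean distance $\delta$ of the positive half-axis, as provided by Lemma \ref{lem:perc};
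\item a loop surrounds the bulk ends of both chains.
\end{itemize}
For large $n$, they occur together with probability at least some $p'>0$ that does not depend on $k$ or $\delta$. Different half-annuli are independent. By Proposition \ref{prop:soup}, with probability at least $1-(1-p')^j$, the curve in $\Omega_n$ comes within $\delta$ of $[8,8^{j+1}]$. Let $n\to\infty$, then $\delta\to0$, then $j\to\infty$. The curve $\gamma$ almost surely touches $\partial D^-$, and by symmetry it touches $\partial D^+$.
\end{proof}

\section{Appendix}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Let $\PP_s$ be the coupling with squared mass $(1-s)m^2+sm'^2$, and let $Y=\int(m'^2-m^2){:}\Phi^2{:}$. Differentiating the weight gives
\[
\tfrac{d}{ds}\PP_s(E)=-\tfrac12\EE_s[S;E],\qquad S=\EE_s[Y\mid\gamma]-\EE_s[Y].
\]
Let $f$ be the uniform probability measure on a small circle, and let $T=(G_\Omega-G_{\Omega\setminus\gamma})(f,f)\ge0$. Let $u_0,u_\infty\in[-\lambda,\lambda]$ be the means of $(\Phi,f)$ before and after conditioning on $\gamma$. Computing the characteristic function of $(\Phi,f)$ at $1/\lambda$ in two ways gives
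\[
\EE_s\big[e^{iu_\infty/\lambda+T/2\lambda^2}\big]=e^{iu_0/\lambda}.
\]
Taking real parts, $\EE_s[e^{T/2\lambda^2}]\le1/\cos1<2$. Moreover,
\[
\big|\EE_s[(\Phi,f)^2\mid\gamma]-\EE_s[(\Phi,f)^2]\big|=|u_\infty^2-u_0^2-T|\le\lambda^2+T .
\]
The variable $Y$ is the limit in $L^1(\PP_s)$ of its circle-average approximations \cite{Pap}. Apply Jensen's inequality over the centre of the circle, and then Fatou's lemma. We get $\EE_s[\exp(|S|/2\lambda^2\delta)]\le4$. Jensen's inequality conditionally on $E$ now gives
\[
\big|\tfrac{d}{ds}\PP_s(E)\big|\le\lambda^2\delta\,\PP_s(E)\log\big(4/\PP_s(E)\big).
\]
Both inequalities follow by integration.

For the last statement, a compactly supported mass is bounded in every conformal coordinate. Approximate $m^2$ and $m'^2$ in $L^1$ by such masses. The laws converge in total variation by the second inequality, so both bounds pass to the limit.
\end{proof}

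\begin{proof}[Proof of Lemma \ref{lem:stab}]
We may take $D=\DD$. Start one Brownian motion at $z\in O$. Its exit times $T_n$ from $O_n$ converge in probability to its exit time $T$ from $O$, by the Beurling estimate. The map $t\mapsto\int_0^tm^2(B_s)ds$ is continuous into $[0,\infty]$, up to and including the exit time from $\DD$. So the killing factors in \eqref{eq:FK} converge in probability.

When $B$ leaves a large compact subset of $O$, with high probability $\theta(B)$ is close to the boundary sign that $B$ eventually finds. For large $n$, $\theta_n(B)$ is close to the same sign. Hence the exit signs for $O_n$ converge in probability to the exit sign for $O$. Dominated convergence gives pointwise convergence of the massive harmonic functions. It also gives $G_{O_n}f(z)\to G_Of(z)$ for bounded $f$. Locally bounded solutions of $\Delta g=m^2g$ are equicontinuous, which gives both conclusions.
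\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:soup}]
We use three known results on metric graphs. In the last two, the graphs are the cable systems of $\delta\mathbb Z^2\cap\Omega$, there is no mass, and $\delta\to0$.
\begin{itemize}
\item[(i)] Let $Y$ be a metric graph GFF with boundary values $u\ge0$. Take a loop soup of intensity $1/2$ and an independent Poisson process of boundary excursions of intensity $\frac12\sum u(x)u(y)\nu_{x,y}$. The components of $\{Y>0\}$ attached to the boundary have the law of the clusters that contain an excursion \cite{Lup16,ALS2}.
\item[(ii)] Let $\Phi_\delta$ have boundary values $\pm\lambda$. Let $\mathbb A_\delta$ be the union of the boundary and the components of $\{\Phi_\delta>-\lambda\}$ attached to it. Then $(\Phi_\delta,\overline{\mathbb A}_\delta)$ converges in law to the GFF and its first passage set $\mathbb A$, the sets converging in the Hausdorff distance. The interfaces are the boundaries in $\Omega$ of the components of $\Omega\setminus\mathbb A$ adjacent to $\partial\Omega^-$ \cite{ALS1,ALS2}.
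\item[(iii)] The loop soups converge jointly with their filled outermost clusters \cite{Lup19}. In the limit, these are disjoint compact subsets of $\Omega$, and only finitely many exceed any given diameter \cite{SW}.
\end{itemize}

Weight the field by $\exp(-\frac12\delta^2\sum_vm^2(v){:}\Phi_\delta(v)^2{:})$, where the sum is over vertices. The exponent converges to $-\frac12\int m^2{:}\Phi^2{:}$ jointly with the field, by convergence of the Green functions in $L^2(\Omega\times\Omega)$. The weights are bounded in $L^2$, by the Gaussian determinant formula. So (ii) holds for the massive field.

Similarly, the massive loop soup is the massless one weighted by the exponential of minus its centred occupation field tested against $m^2$; see \cite[Section 5.1]{Pap} for the continuum. Loops of diameter less than $\eps$ contribute to the exponent a variance that tends to $0$ with $\eps$, uniformly as $\delta\to0$. These weights therefore also converge, and (iii) holds for massive loops.

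For the massive field, $Y=\Phi_\delta+\lambda$ has at each vertex $v$ the additional weight $\exp(-\frac12\delta^2m^2(v)(Y(v)-\lambda)^2)$. This is the effect of a pendant edge of conductance $\delta^2m^2(v)$ from $v$ to a new boundary vertex with value $\lambda$. Thus $Y$ is a massless GFF on the enlarged graph. Its boundary values are $2\lambda$ on $\partial\Omega^+$, $0$ on $\partial\Omega^-$ and $\lambda$ at the new vertices. Pendant edges create no connections. By (i), $\mathbb A_\delta$ is distributed as the union of the boundary and the chains starting on $\partial\Omega^+$ in the metric graph version of $\cS_\Omega$.

The open paths of this soup converge by the invariance principle. In the limit, finitely many have an end in the bulk. The others have both ends on $\partial\Omega^+$, and their diameters tend to $0$. Pass to a subsequence and realize all these convergences almost surely. Let $\cA$ be the closed union of $\partial\Omega^+$ and the chains of $\cS_\Omega$ that start on it. Intersections of Brownian paths are almost surely stable under small perturbations, so $\cA\subset\mathbb A$.

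Conversely, call two open paths linked if they meet, or if they meet the same filled outermost loop cluster. Also link all paths with an end on the same positive arc. This generates finitely many classes. By (iii), the closed unions of the paths and filled clusters of different classes are disjoint compact sets. A discrete connection between two classes would require a loop cluster of macroscopic diameter, whose limit would meet both. So for small $\delta$ there is no such connection.

A path that meets a filled cluster, and is not contained in it, meets the cluster itself. It follows that $\mathbb A$ is contained in the union of $\partial\Omega$, $\cA$ and the fillings of the loop clusters in $\cA$. Hence $\Omega\setminus\mathbb A$ and $\Omega\setminus\cA$ have the same components adjacent to $\partial\Omega^-$. This gives the first two assertions. If no chain joins two positive arcs, they belong to different classes, and no interface can join them. This gives the third.
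\end{proof}

\end{document}
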